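\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{fact}[thrm]{Proposition}
\newtheorem{prob}[thrm]{Problem}

\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\NN}{\mathbb{N}}

\title[On weak and pointwise topologies: a short proof]{On the weak and pointwise topologies:\\ a short proof via local boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_p(K)$ and $C_w(K)$ stand for the Banach space $C(K)$ taken with its pointwise and its weak topology. This note concerns the question:
\textit{Why is $C_p(K)$ never homeomorphic to $C_w(L)$ when $K$ and $L$ are infinite compacta?}

Krupski and Marciszewski ruled out such a homeomorphism under additional assumptions on $K$ and $L$, which Kania and K\k{a}kol recently removed. We give a one-page elementary proof of both theorems, by showing that every continuous map from a space $C_p(X)$ into a normed space with the weak topology is locally norm bounded.
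\end{abstract}

\maketitle

\section{Introduction}

This note returns to the main theorem of \cite{KM1}. The continuous real functions on a Tychonoff space $X$, with the topology of pointwise convergence, form the space $C_p(X)$. When $K$ is compact, the continuous real functions on $K$ also form a Banach space $C(K)$ under the supremum norm, and $C_w(K)$ is this Banach space with its weak topology. Extending a question from \cite{Kr}, Krupski and Marciszewski posed the following problem \cite[Problem 1.2]{KM1}.

\begin{prob}\label{problem}
Are there infinite compacta $K$ and $L$ with $C_p(K)$ homeomorphic to $C_w(L)$?
\end{prob}

Krupski \cite{Kr} had excluded the case where $K=L$ is a metrizable $C$-space. The main result of \cite{KM1}, Theorem 4.1 there, is the following.

\begin{thrm}[Krupski--Marciszewski]\label{KM}
Suppose that $K$ and $L$ are compact, that $K$ is strongly countable-dimensional, and that there are an uncountable metrizable compactum $M$ and a topological space $E$ with $C_w(L)$ homeomorphic to $C_w(M)\times E$. Then there is no homeomorphism between $C_p(K)$ and $C_w(L)$.
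\end{thrm}

The proof in \cite{KM1} follows Okunev \cite{Ok} in attaching to a homeomorphism certain relations $Z_{k,m}$ between finite subsets of $K$ and functionals. Their fibers are studied by linear algebra and the $\Delta$-system lemma, and the contradiction comes from Miljutin's theorem and dimension theory.

In 2026 Kania and K\k{a}kol \cite{KK} answered Problem \ref{problem} in the negative. Krupski and Marciszewski \cite{KM2} then adapted their argument to all Tychonoff spaces and all normed spaces. These two papers are the closest earlier work, and contain the simplest proofs of Theorem \ref{KM} that we know of. Both retain the relations $Z_{k,m}$, the estimate of their fibers and the $\Delta$-system lemma. In place of Miljutin's theorem and dimension theory they use a linearly independent arc in the dual space, the Baire category theorem with a minimal choice of $k$, a lemma on point-finite open expansions, and the uniform boundedness principle.

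We prove Theorem \ref{KM} without invoking any of these tools. The argument compares two facts. In $C_p(X)$, if each of countably many open sets has zero in its closure, then one function can be picked from each set so that zero is in the closure of the functions picked. In a normed space, zero is not in the weak closure of a sequence whose $j$th term has norm at least $3^j$. The first fact is proved with bump functions and the pigeonhole principle, the second by summing a geometric series. As in \cite{KK} and \cite{KM2}, neither dimension nor metrizability plays a role (see Corollary \ref{factor}).

Section 2 fixes notation. The two facts are proved in Section 3, where we also indicate their origins. In Section 4 we combine them into a local boundedness theorem (Theorem \ref{main}), from which Theorem \ref{KM} and the answer to Problem \ref{problem} follow at once. Section 5, which is not needed for the proof, names a topological property that separates $C_p(K)$ from $C_w(L)$. The introduction of \cite{KM1} points out that such a property was lacking even for $K=L=[0,1]$ (cf.\ \cite[Problem 1]{Kr}).

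\section{Preliminaries}

Throughout, $X$ is a Tychonoff space, compact spaces are Hausdorff, and $\NN=\{1,2,\dots\}$. As in \cite{KM1}, we write $\underline{0}$ for the zero function. It has a neighborhood base in $C_p(X)$ consisting of the sets
$$O(F,\tfrac{1}{m})=\{f\in C_p(X): |f(x)|<\tfrac{1}{m}\text{ for all }x\in F\},$$
with $F\subseteq X$ finite (possibly empty) and $m\in\NN$.

By \textit{bump functions} for a finite set $F\subseteq X$ we mean continuous functions $h_z:X\to[0,1]$, $z\in F$, such that $h_z(z)=1$ and at each point of $X$ at most one of them is nonzero. They exist by complete regularity, since the points of $F$ have pairwise disjoint neighborhoods. They are linearly independent, so $C(M)$ is infinite-dimensional for every infinite compactum $M$.

The letter $Y$ denotes a real normed space, and $(Y,w)$ is $Y$ with the weak topology. For each nonzero $y\in Y$ there is $y^*\in Y^*$ with $\|y^*\|=1$ and $|y^*(y)|=\|y\|$; for $Y=C(M)$ a point evaluation will do. Hence the sets $\{y\in Y:\|y\|>r\}$ are weakly open. If $Y$ is infinite-dimensional, then any finitely many functionals vanish on a common line, so every nonempty weakly open set is unbounded.

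\section{Two elementary observations}

The first observation is known, and its proof is the classical gliding hump argument for the uniform boundedness principle (cf.\ \cite{So}). Sharper results of this kind can be found in \cite{Ka} and \cite{Sh}.

\begin{fact}\label{weak}
If $y_j\in Y$ and $\|y_j\|\geq 3^j$ for all $j\in\NN$, then $0$ is not in the weak closure of $\{y_j:j\in\NN\}$.
\end{fact}

\begin{proof}
Take norm one functionals $y_j^*$ with $|y_j^*(y_j)|=\|y_j\|$. For $j=2,3,\dots$ in turn, replace $y_j^*$ by $-y_j^*$ if necessary, so that the numbers $y_j^*(y_j)$ and $\sum_{i<j}3^{-i}y_i^*(y_j)$ do not have opposite signs. Then $y^*=\sum_{i=1}^\infty 3^{-i}y_i^*\in Y^*$ satisfies, for every $j$,
\[
|y^*(y_j)|\geq 3^{-j}\|y_j\|-\sum_{i>j}3^{-i}\|y_j\|=\tfrac12\, 3^{-j}\|y_j\|\geq\tfrac12. \qedhere
\]
\end{proof}

The second observation is the key step. The recursive choice of finite sets in its proof is familiar from Sakai's characterization of $\kappa$-Fr\'echet--Urysohn function spaces \cite{Sa2}. There one seeks a convergent sequence, so infinitely many finite sets must be handled at once, and this requires a hypothesis on $X$. We handle only finitely many at a time, which is possible in every $X$.

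\begin{fact}\label{pointwise}
Let $U_j$, $j\in\NN$, be open subsets of $C_p(X)$ with $\underline{0}\in\overline{U_j}$ for all $j$. Then there are $f_j\in U_j$ such that $\underline{0}\in\overline{\{f_j:j\in\NN\}}$.
\end{fact}

\begin{proof}
We first treat finitely many sets.

\medskip

\textbf{Claim.} If $V_1,\dots,V_n\subseteq C_p(X)$ are open and each has $\underline{0}$ in its closure, then there are $f_i\in V_i$ such that, for every $x\in X$, the inequality $|f_i(x)|\geq\frac1n$ holds for at most one $i$.

\begin{proof}
Put $F_0=\emptyset$. For $i=1,\dots,n$ in turn, pick
$$g_i\in V_i\cap O(F_{i-1},\tfrac1n)$$
and then, using that $V_i$ is open, a finite set $F_i\supseteq F_{i-1}$ such that every continuous function equal to $g_i$ on $F_i$ belongs to $V_i$. Take bump functions $h_z$ for the last set $F_n$, and let
$$f_i=\sum_{z\in F_i}g_i(z)h_z .$$
Then $f_i=g_i$ on $F_i$, so $f_i\in V_i$.

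Fix $x\in X$. If all $h_z$ vanish at $x$, then so do all $f_i$. Otherwise $h_z(x)\neq0$ for exactly one $z$, say $z\in F_k\setminus F_{k-1}$. For $i<k$ we have $z\notin F_i$, so $f_i(x)=0$. For $i>k$ we have $z\in F_{i-1}$, so $|f_i(x)|\leq|g_i(z)|<\frac1n$.
\end{proof}

Partition $\NN$ into sets $I_1,I_2,\dots$ with $|I_n|=n$. For each $n$, apply the Claim to the sets $U_j$, $j\in I_n$, to obtain functions $f_j\in U_j$. Given a neighborhood $O(F,\frac1m)$, take $n>\max\{|F|,m\}$. At most $|F|$ of the $n$ functions $f_j$, $j\in I_n$, have absolute value at least $\frac1n$ somewhere on $F$. So one of them lies in $O(F,\frac1n)\subseteq O(F,\frac1m)$.
\end{proof}

\section{Continuous maps into normed spaces with the weak topology}

Disjointly supported functions were already played against norm boundedness in \cite[Proposition 3.1]{KM1}, for uniform homeomorphisms. Cut-off functions and the boundedness of weakly convergent sequences also give the final step in \cite{KK} and \cite{KM2}. Here the conclusion holds for an arbitrary continuous map.

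\begin{thrm}\label{main}
Let $X$ be a Tychonoff space, $Y$ a normed space, and $\Phi:C_p(X)\to(Y,w)$ a continuous map. Then every $f\in C_p(X)$ has an open neighborhood $V$ such that $\Phi(V)$ is norm bounded.
\end{thrm}

\begin{proof}
Passing to the map $g\mapsto\Phi(f+g)-\Phi(f)$, we reduce to the case $f=\underline{0}$ and $\Phi(\underline{0})=0$. If there is no such $V$, then $\underline{0}$ is in the closure of each of the open sets
$$U_j=\{g\in C_p(X):\|\Phi(g)\|>3^j\}.$$
Proposition \ref{pointwise} gives $f_j\in U_j$ with $\underline{0}\in\overline{\{f_j:j\in\NN\}}$. By continuity, $0$ is in the weak closure of $\{\Phi(f_j):j\in\NN\}$. This contradicts Proposition \ref{weak}.
\end{proof}

\begin{col}\label{factor}
If $X$ is a Tychonoff space, $M$ is an infinite compact space and $E$ is any topological space, then $C_p(X)$ is not homeomorphic to $C_w(M)\times E$.
\end{col}

\begin{proof}
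A homeomorphism followed by the projection onto $C_w(M)$ would be a continuous open map $\Phi:C_p(X)\to C_w(M)$. By Theorem \ref{main}, some nonempty weakly open set $\Phi(V)$ would be bounded. This is impossible, as $C(M)$ is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KM}]
If $C_p(K)$ were homeomorphic to $C_w(L)$, it would be homeomorphic to $C_w(M)\times E$ with $M$ infinite, contrary to Corollary \ref{factor}.
\end{proof}

When $E$ is a single point, Corollary \ref{factor} gives the negative answer to Problem \ref{problem}, due to Kania and K\k{a}kol. We also recover \cite[Theorem A]{KK} and, for infinite-dimensional $Y$, its extension to all spaces $C_p(X)$ in \cite[Theorem 1.1]{KM2}.

\begin{col}\label{bijection}
If $Y$ is an infinite-dimensional normed space and $\Phi:C_p(X)\to(Y,w)$ is a continuous bijection, then $\Phi^{-1}$ has no point of continuity.
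\end{col}

\begin{proof}
If $\Phi^{-1}$ were continuous at $\Phi(f)$, the bounded set $\Phi(V)$ from Theorem \ref{main} would be a weak neighborhood of $\Phi(f)$.
\end{proof}

\section{Further remarks on selections from open sets}

Proposition \ref{pointwise} describes a topological invariant. It is Sakai's countable strong fan tightness \cite{Sa1}, required only of open sets.

\begin{defin}
A topological space $Z$ has the \textit{property (S)} if, whenever a point $z$ lies in the closure of each of the open sets $U_1,U_2,\ldots\subseteq Z$, there are $z_j\in U_j$ with $z\in\overline{\{z_j:j\in\NN\}}$.
\end{defin}

\begin{fact}
Every space $C_p(X)$ has the property (S). If $Y$ is an infinite-dimensional normed space, then $(Y,w)$ does not have it.
\end{fact}

\begin{proof}
The first assertion is Proposition \ref{pointwise}, up to a translation. For the second, the sets $\{y\in Y:\|y\|>3^j\}$ are open and dense in $(Y,w)$, and by Proposition \ref{weak} no selection from them has $0$ in its weak closure.
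\end{proof}

\begin{remark}
The closure in Proposition \ref{pointwise} cannot be replaced by convergence of a subsequence. Let $K$ be a non-scattered compactum. By \cite[Theorem 5.9]{KM1}, $C_p(K)$ has the property (B), that is, there are closed nowhere dense sets $A_1\subseteq A_2\subseteq\cdots$ such that every compact subset of $C_p(K)$ lies in one of them. The sets $U_j=C_p(K)\setminus A_j$ are open and dense, yet no sequence of functions $f_j\in U_j$ has a convergent subsequence. This is why we need Proposition \ref{weak}, and not merely the boundedness of weakly convergent sequences.
\end{remark}

\end{document}
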